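\documentclass[letterpaper, 11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}

\begin{document}

\begin{center}
{\Large {\bf A Short Proof that Model RB/RD\\[0.3cm]
Is Hard for Tree-like Resolution}}\\[0.5cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quotation}
{\noindent {\small {\bf Abstract.} Model RB and Model RD are random CSP models
with growing domains and exactly known phase transitions. Xu and Li proved
that almost all their instances have no tree-like resolution refutations
shorter than $2^{\Omega(n)}$, where $n$ is the number of variables. This paper
gives a short proof of that theorem, for both models and all values of the
parameters. After two union bounds, the leaves of the refutation are counted
directly by induction. The proof uses neither the size-width relation nor a
complexity measure on clauses, and the only result it quotes is the Chernoff
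bound. A refinement of the same induction then raises the bound to
$2^{\Omega(n\log n)}$, which is optimal up to the constant in the exponent.}}
\end{quotation}

\bigskip

\noindent {\large {\bf 1. Introduction}}

\smallskip

\noindent Random instances drawn near a satisfiability threshold are a standard
source of benchmarks for search algorithms. To justify this practice for a
given model, one would like to locate the threshold and to prove that the
instances are hard. Hardness is usually measured by resolution, since a failed
backtracking search yields a tree-like resolution refutation. Chv\'{a}tal and
Szemer\'{e}di [4] proved exponential resolution lower bounds for random
$k$-SAT. Ben-Sasson and Wigderson [2] showed how to deduce such bounds from
bounds on the width of clauses, and Mitchell [10] applied their method to
random constraint satisfaction problems (CSPs) with a fixed domain size.

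Xu and Li achieved both goals for two models whose domains grow with the number
of variables. They found the exact thresholds of Model RB in [14]. In [15] they
introduced Model RD and proved that both models require tree-like refutations
of exponential length. Later papers, e.g.\ [8, 13], quote this theorem, and we
know of no proof other than the original one. That proof starts from two
probabilistic facts: small sets of variables contain few constraints, and a
variable lying in few constraints can always be given a value. It then shows
that small sub-problems are satisfiable, takes from [10] a clause of
intermediate complexity, proves that this clause is wide, and applies the
size-width relation of [2]. Two cases need extra work. For Model RB the second
fact is obtained by an inclusion-exclusion estimate that fills an appendix, and
when the domain is large the encoding has to be rewritten with new variables.
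This suggests the question of {\em whether the size of the tree can be read off
directly from the two probabilistic facts.}

We show that it can. We keep a solution on a small set of variables that is
{\it closed}, in the sense that no small superset adds many constraints per new
variable. At each resolution step, either this solution already rules out one
of the two resolved literals, or we can continue into both subtrees at a
constant cost. This one induction replaces clause complexity, width and the
size-width relation, and it does not depend on the length of the initial
clauses. Moreover, exposing the tuples of a constraint one at a time treats
Model RB and Model RD together, so no appendix is needed.

The ingredients have known sources. Lemmas 1 and 2 below are, up to constants,
the two facts from [15], and we prove them in full. Extending a solution
through variables of low degree goes back to Freuder [6], and was applied to
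Model RB/RD by Li, Liu and Xu [8]. Our function $\delta$ and its closed sets are
versions of the predimension and the self-sufficient sets of Hrushovski [7];
see also Shelah and Spencer [12]. Closures were used in proof complexity by
Alekhnovich and Razborov [1]. The argument closest to ours is that of Conneryd
et al.\ [5, Section 3.2], who maintain a colouring of a closure in a sparse
graph to bound resolution width. The two cases of our induction are the forced
and free moves in the Prover-Delayer game of Pudl\'{a}k and Impagliazzo [11].
Our contribution is to combine these ideas into a direct count for Model RB/RD.

Section 2 defines the models, and Section 3 contains the whole proof of the
theorem. Section 4, which is not needed for it, determines the length of the
shortest tree-like refutation up to a constant in the exponent.

\bigskip

\noindent {\large {\bf 2. Model RB and Model RD}}

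\smallskip

\noindent Fix an integer $k\geq 2$ and constants $\alpha>0$, $r>0$ and $0<p<1$.
An instance $P$ has $n$ variables, each with a domain of $d=n^{\alpha}$ values,
and $m=rn\ln n$ constraints generated independently of one another. The {\it
scope} of a constraint is a uniformly random set of $k$ variables. Each of the
$d^{k}$ tuples of values for the scope is either allowed or forbidden, and the
two models differ only in how this is decided.

{\bf Model RB: }The forbidden tuples form a uniformly random set of size
$pd^{k}$.

{\bf Model RD: }The tuples are forbidden independently, each with probability
$p$.

As usual, we ignore rounding. An event holds {\it almost surely} if its
probability tends to 1 as $n\rightarrow\infty$. The thresholds are given by the
next two theorems, proved for Model RB in [14] and noted for Model RD in [15].
We recall them only as background, and do not assume their hypotheses later.

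{\bf Theorem 1} \ (Xu and Li) Assume $\alpha>1/k$ and $k\geq 1/(1-p)$, and put
$r_{cr}=-\alpha/\ln(1-p)$. Then $P$ is almost surely satisfiable if $r<r_{cr}$,
and almost surely unsatisfiable if $r>r_{cr}$.

{\bf Theorem 2} \ (Xu and Li) Assume $\alpha>1/k$ and $ke^{-\alpha/r}\geq 1$,
and put $p_{cr}=1-e^{-\alpha/r}$. Then $P$ is almost surely satisfiable if
$p<p_{cr}$, and almost surely unsatisfiable if $p>p_{cr}$.

A constraint is {\it inside} a set $S$ of variables if its scope is contained
in $S$. We write $m(S)$ for the number of constraints inside $S$. A {\it
solution on} $S$ is an assignment of values to $S$ that satisfies all of them.

We use the same CNF encoding $\phi(P)$ as [9, 15]. It has a propositional
variable $x_{u,v}$, meaning ``$u$ takes the value $v$'', for every variable $u$
and value $v$. We call $x_{u,v}$ and $\neg x_{u,v}$ {\it literals on} $u$. The
clauses are $\bigvee_{v}x_{u,v}$ for each $u$, then
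$\neg x_{u,v}\vee\neg x_{u,v'}$ for each $u$ and $v\neq v'$, and finally
$\neg x_{u_1,v_1}\vee\cdots\vee\neg x_{u_k,v_k}$ for each forbidden tuple
$(v_1,\ldots,v_k)$ of a constraint with scope $\{u_1,\ldots,u_k\}$. An
assignment to $S$ gives a truth value to every literal on a variable of $S$.
Section 3 needs only the following evident property.

\begin{itemize}
\item[$(*)$] Each clause of $\phi(P)$ involves at most $k$ variables of $P$,
and is true under every solution on a set containing them.
\end{itemize}

A {\it tree-like derivation} of a clause $C$ is a binary tree of clauses with
root $C$ and with leaves taken from $\phi(P)$, in which each inner node
$C_1\vee C_2$ has two premises of the form $C_1\vee x$ and $C_2\vee\neg x$. Its
{\it length} is the number of nodes. It is a {\it refutation} if $C$ is empty.

\bigskip

\noindent {\large {\bf 3. The Exponential Lower Bound for Model RB/RD}}

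\smallskip

\noindent This section proves the main theorem of [15].

{\bf Theorem 3} \ (Xu and Li [15]) For an instance $P$ of Model RB or Model RD,
almost surely every tree-like refutation of $\phi(P)$ has length
$2^{\Omega(n)}$.

We will obtain the explicit bound $2^{(cn-k)/2}$. The notation is
\[
\theta=\frac{1-p}{2},\qquad \beta=\frac{\alpha}{8k\ln(1/\theta)},\qquad
c=\frac{\beta}{r}\,e^{-1-2/\beta},\qquad b=\beta\ln n,\qquad t=cn.
\]
Here $\theta$, $\beta$ and $c$ are positive constants, and $\beta$ is chosen so
that $\theta^{4kb}=d^{-1/2}$. We begin with the two probabilistic facts.

\smallskip

{\bf Lemma 1} \ Almost surely, $m(S)\leq b|S|$ for every set $S$ of at most $t$
variables.

{\bf Proof: }Let $|S|=s$ with $1\leq s\leq t$. A constraint is inside $S$ with
probability at most $(s/n)^{k}\leq cs/n$, so $m(S)$ is binomial with mean
$\mu\leq crs\ln n$. The Chernoff bound $\Pr(Y\geq y)\leq(e\mu/y)^{y}$, valid
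for a binomial $Y$ of mean $\mu$ and any $y>0$, gives
\[
\Pr\left(m(S)\geq bs\right)\leq(ecr/\beta)^{\beta s\ln n}=n^{-2s}.
\]
There are at most $n^{s}$ sets of size $s$, and $\sum_{s\geq 1}n^{-s}=o(1)$.
\hfill $\Box$

\smallskip

{\bf Lemma 2} \ Almost surely, whenever a variable $u\in S$ lies in at most
$4kb$ constraints inside $S$, every solution on $S\setminus\{u\}$ extends to a
solution on $S$.

{\bf Proof: }Condition on the scopes. Choose a variable $u$, at most $4kb$
constraints containing $u$, and values for the other variables of these
constraints. The number of such choices is at most
$n(1+md^{k-1})^{4kb}=e^{O(\ln^{2}n)}$. We show that almost surely, for each
choice, some value of $u$ satisfies all the chosen constraints.

Try the $d$ values in turn. Each value exposes one new tuple in each chosen
constraint, in which fewer than $d$ tuples have been exposed before. Whatever
has been seen so far, the new tuple is allowed with probability $1-p$ in Model
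RD, and at least $((1-p)d^{k}-d)/d^{k}$ in Model RB. Since $k\geq 2$, both are
at least $\theta$ for large $n$. The constraints are independent, so each value
succeeds with conditional probability at least $\theta^{4kb}=d^{-1/2}$. Hence
all values fail with probability at most
$(1-d^{-1/2})^{d}\leq e^{-n^{\alpha/2}}$, and a union bound over the choices
completes the proof. \hfill $\Box$

\smallskip

The rest of the argument is deterministic. Fix an instance $P$ with the
properties in Lemmas 1 and 2.

{\bf Definition 1} \ Put $\delta(S)=2|S|-m(S)/b$. A set $A$ of at most $t$
variables is {\it closed} if $\delta(S)\geq\delta(A)$ for every $S\supseteq A$
with $|S|\leq t$.

Adding one variable raises $\delta$ by at most 2. By Lemma 1,
$\delta(S)\geq|S|$ whenever $|S|\leq t$. In particular, the empty set is
closed.

\smallskip

{\bf Lemma 3} \ Let $A$ be closed, and let $A\subseteq A'\subseteq S$ with
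$|A'\setminus A|\leq 1$ and $|S|\leq t$. Then every solution on $A'$ extends to
a solution on $S$.

{\bf Proof: }Use induction on $|S|$, the case $S=A'$ being trivial. If
$S\neq A'$, then $\delta(S)\geq\delta(A)$ gives
\[
m(S)-m(A')\leq m(S)-m(A)\leq 2b\,|S\setminus A|\leq 4b\,|S\setminus A'|.
\]
The left side counts the constraints inside $S$ that meet $S\setminus A'$, and
each of them has $k$ variables. So some $w\in S\setminus A'$ lies in at most
$4kb$ constraints inside $S$. Extend the solution to $S\setminus\{w\}$ by
induction, and then to $S$ by Lemma 2. \hfill $\Box$

\smallskip

{\bf Definition 2} \ Let $a$ be a solution on $A$. A literal on a variable $u$
is {\it dead} for $a$ if it is false under every solution on $A\cup\{u\}$ that
extends $a$.

A restriction of a solution is a solution. Therefore a dead literal stays dead
when $a$ is extended to a solution on a larger set.

\smallskip

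{\bf Lemma 4} \ Let $a$ be a solution on a closed set $A$, and let all literals
of a clause $C$ be dead for $a$. Then every tree-like derivation of $C$ has at
least $2^{(t-k-\delta(A))/2}$ leaves.

{\bf Proof: }Use induction on the derivation. We may assume
$\delta(A)\leq t-k$, as otherwise the bound is trivial. Thus $|A|\leq t-k$.

First, $C$ is not a clause of $\phi(P)$. If it were, Lemma 3 would extend $a$
to a solution on $A$ together with the at most $k$ variables of $C$. By $(*)$
this solution would make a literal of $C$ true, although that literal is dead.

So $C=C_1\vee C_2$ has premises $C_1\vee x$ and $C_2\vee\neg x$, where $x$ is a
literal on some variable $u$. If $x$ or $\neg x$ is dead for $a$, then one
premise has only dead literals, and the induction hypothesis for that premise
gives the bound.

Otherwise $a$ extends to two solutions on $A\cup\{u\}$, one making $x$ false
and the other making $\neg x$ false. Among the sets of at most $t$ variables
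containing $A\cup\{u\}$, let $B$ minimize $\delta$. Then $B$ is closed, and
\[
\delta(B)\leq\delta(A\cup\{u\})\leq\delta(A)+2.
\]
By Lemma 3, the two solutions extend to solutions $a_1$ and $a_2$ on $B$. All
literals of $C_1\vee x$ are dead for $a_1$, and all literals of
$C_2\vee\neg x$ are dead for $a_2$. By induction, the two subtrees together
have at least
\[
2\cdot 2^{(t-k-\delta(B))/2}\geq 2^{(t-k-\delta(A))/2}
\]
leaves. \hfill $\Box$

\smallskip

Now apply Lemma 4 to the empty set, the empty assignment and the empty clause.
Every tree-like refutation of $\phi(P)$ has at least $2^{(cn-k)/2}$ leaves, and
Theorem 3 is proved. \hfill $\Box$

\bigskip

\noindent {\large {\bf 4. A Tight Lower Bound for Model RB/RD}}

\smallskip

\noindent Lemma 4 pays the same price for making $x_{u,v}$ true as for making
it false, although the latter removes only one value out of $d$. Charging the
two answers differently is the idea of the asymmetric game of Beyersdorff,
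Galesi and Lauria [3]. Here it gives the following strengthening, which we have
not found in the literature.

{\bf Theorem 4} \ For an instance $P$ of Model RB or Model RD, almost surely
every tree-like refutation of $\phi(P)$ has length
$d^{\Omega(n)}=2^{\Omega(n\log n)}$.

This is optimal up to the constant in the exponent. Indeed, let $P$ be
unsatisfiable, and for each $u$ in turn query $x_{u,1},x_{u,2},\ldots$ until
one of them is true. This decision tree has at most $2d^{n}$ leaves, each
falsifying a clause of $\phi(P)$, and the standard conversion turns it into a
tree-like refutation with no more leaves.

Let $q=\lfloor d^{1/4}\rfloor$. A {\it ban} $X$ assigns to each variable $u$ a
set $X_u$ of at most $q$ values. An $X${\it -solution} is a solution in which
no variable $u$ takes a value from $X_u$.

\smallskip

{\bf Lemma 5} \ Almost surely, for every ban $X$, the conclusions of Lemmas 2
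and 3 hold with $X$-solutions in place of solutions.

{\bf Proof: }In the proof of Lemma 2, choose $X_u$ as well, and try only the
values outside it. The number of choices grows by a factor of at most
$(d+1)^{q}=e^{o(\sqrt{d})}$, while each choice fails with probability at most
$(1-d^{-1/2})^{d-q}=e^{-\Omega(\sqrt{d})}$. So the union bound still applies.
The proof of Lemma 3 is unchanged. \hfill $\Box$

\smallskip

Fix $P$ with the properties in Lemmas 1 and 5, and define dead literals using
$X$-solutions. A dead literal also stays dead when more values are banned.

\smallskip

{\bf Lemma 6} \ Let $a$ be an $X$-solution on a closed set $A$, where $|X_u|<q$
for all $u\notin A$, and put
\[
h=\delta(A)+\frac{2}{q}\sum_{u\notin A}|X_u|.
\]
Let $i,j\geq 0$ be integers with $h+2i+2j/q\leq t-k$. If all literals of $C$
are dead for $a$, then every tree-like derivation of $C$ has at least
$\binom{i+j}{i}$ leaves.

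{\bf Proof: }Use induction on the derivation. We may assume $i,j\geq 1$. Since
$|A|\leq h\leq t-k$, the proof of Lemma 4 shows that $C$ is a resolvent, say on
$x_{u,v}$, and disposes of the case where $x_{u,v}$ or $\neg x_{u,v}$ is dead.
In the remaining case $u\notin A$ and $v\notin X_u$. Choose the closed set
$B\supseteq A\cup\{u\}$ as in Lemma 4.

For the premise containing $\neg x_{u,v}$, extend $a$ by giving $u$ the value
$v$, and then extend it to an $X$-solution on $B$. Now $\neg x_{u,v}$ is dead,
and $h$ has risen by at most 2. So this subtree has at least
$\binom{i+j-1}{i-1}$ leaves.

For the premise containing $x_{u,v}$, add $v$ to $X_u$ instead. Now $x_{u,v}$
is dead, and $h$ has risen by $2/q$. If $|X_u|$ has reached $q$, also extend
$a$ to an $X$-solution on $B$, for the enlarged ban. This does not raise $h$
further, because $\delta$ rises by at most 2 and the contribution
$(2/q)|X_u|=2$ disappears. So this subtree has at least $\binom{i+j-1}{i}$
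leaves. The two bounds add up to $\binom{i+j}{i}$. \hfill $\Box$

\smallskip

Take $A$, $C$ and all $X_u$ empty, with $i=\lfloor(t-k)/4\rfloor$ and $j=qi$.
Every tree-like refutation then has at least
$\binom{(q+1)i}{i}\geq(q+1)^{i}\geq d^{i/4}$ leaves, which proves Theorem 4.
\hfill $\Box$

\smallskip

{\bf Remark.} As quoted in [8], the journal version of [15] adds a lower bound
of $2^{\Omega(n/d)}$ for general resolution. This also follows quickly from
Lemma 3. Suppose that each clause $C$ of a refutation, tree-like or not,
involves at most $t/6$ variables of $P$. Let $A_C$ minimize $\delta$ among the
sets of size at most $t$ containing these variables. Then $A_C$ is closed and
$|A_C|\leq\delta(A_C)\leq t/3$. We claim that every solution on $A_C$ satisfies
$C$. For initial clauses this is $(*)$. If $C$ has premises $D$ and $E$, extend
the solution to $A_C\cup A_D\cup A_E$ by Lemma 3; by induction the extension
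satisfies $D$ and $E$, and hence $C$. The claim fails for the empty clause,
where $A_C=\emptyset$. So every refutation has a clause with more than $t/6$
literals. By [2], if a formula has $N$ variables and at most $w_0$ literals per
clause, and every refutation has a clause with at least $w\geq w_0$ literals,
then every refutation has length $2^{\Omega((w-w_0)^{2}/N)}$. With $N=nd$ and
$w_0=\max(d,k)$ this is $2^{\Omega(n/d)}$ for $\alpha<1$. For $\alpha\geq 1$
the bound is trivial.

\bigskip

\noindent {\large {\bf 5. Conclusions}}

\smallskip

\noindent We have derived the theorem of Xu and Li from two union bounds, one
extension lemma and one induction on the refutation. Model RB and Model RD are
handled by the same argument, as are small and large domains. The proof in
Section 3 applies to any encoding that satisfies $(*)$ and in which each
propositional variable is determined by the value of one variable of $P$. For
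the usual encoding, the refined count shows that almost surely the shortest
tree-like refutation, if there is one, has length $d^{\Theta(n)}$.

We have not revisited the results of [15] on satisfiable and forced satisfiable
instances. Also, our count relies on the two subtrees of a node being disjoint.
It would be interesting to know whether a bound of $2^{\Omega(n)}$ holds for
general resolution on these models.

\bigskip

\noindent {\large {\bf References}}
{\small
\begin{enumerate}
\item M. Alekhnovich and A. Razborov. Lower bounds for polynomial calculus:
non-binomial case. In: {\it Proc. FOCS 2001}, pp.190-199.

\item E. Ben-Sasson and A. Wigderson. Short proofs are narrow - resolution made
simple. {\it Journal of the ACM}, 48(2):149-169, 2001.

\item O. Beyersdorff, N. Galesi and M. Lauria. A lower bound for the pigeonhole
principle in tree-like resolution by asymmetric Prover-Delayer games. {\it
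Information Processing Letters}, 110(23):1074-1077, 2010.

\item V. Chv\'{a}tal and E. Szemer\'{e}di. Many hard examples for resolution.
{\it Journal of the ACM}, 35(4):759-768, 1988.

\item J. Conneryd, S.F. de Rezende, J. Nordstr\"{o}m, S. Pang and K. Risse.
Graph colouring is hard on average for polynomial calculus and Nullstellensatz.
In: {\it Proc. FOCS 2023}. Full version arXiv:2503.17022.

\item E.C. Freuder. A sufficient condition for backtrack-free search. {\it
Journal of the ACM}, 29(1):24-32, 1982.

\item E. Hrushovski. A new strongly minimal set. {\it Annals of Pure and
Applied Logic}, 62(2):147-166, 1993.

\item L. Li, T. Liu and K. Xu. Exact phase transition of backtrack-free search
with implications on the power of greedy algorithms. arXiv:0811.3055, 2008.

\item D. Mitchell. Hard problems for CSP algorithms. In: {\it Proc. AAAI-98},
pp.398-405.

\item D. Mitchell. Resolution complexity of random constraints. In: {\it Proc.
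CP 2002}, LNCS 2470, pp.295-309.

\item P. Pudl\'{a}k and R. Impagliazzo. A lower bound for DLL algorithms for
$k$-SAT. In: {\it Proc. SODA 2000}, pp.128-136.

\item S. Shelah and J. Spencer. Zero-one laws for sparse random graphs. {\it
Journal of the American Mathematical Society}, 1(1):97-115, 1988.

\item K. Xu, F. Boussemart, F. Hemery and C. Lecoutre. A simple model to
generate hard satisfiable instances. arXiv:cs/0509032, 2005.

\item K. Xu and W. Li. Exact phase transitions in random constraint
satisfaction problems. {\it Journal of Artificial Intelligence Research},
12:93-103, 2000.

\item K. Xu and W. Li. Many hard examples in exact phase transitions with
application to generating hard satisfiable instances. arXiv:cs/0302001, 2003.
Journal version: Many hard examples in exact phase transitions, {\it
Theoretical Computer Science}, 355:291-302, 2006.
\end{enumerate}
}

\end{document}
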